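\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\tP}{\tilde{\mathfrak{P}}}
\newcommand{\tp}{\tilde{\mathfrak{p}}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rsum}{\mathop{{\sum}^{\mathrm{reg}}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
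\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Summation by parts and the Eisenstein cocycle]{Summation by parts and the Eisenstein cocycle for $\GL_N$ over an imaginary quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron, Charollois and Garc\'ia showed that certain Dedekind sums attached to an imaginary quadratic field $k$ form an $(N-1)$-cocycle, and that this cocycle computes the critical values of Hecke $L$-functions of degree $N$ extensions of $k$. This settled a conjecture of Sczech and Colmez. We give a short proof of both theorems. The Dedekind sums and the $L$-values arise as specialisations of one divergent Fourier series, which depends on $N$ hermitian matrices. The cocycle relation holds term by term by Cramer's rule, and summation by parts assigns a value to the series.
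\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Reciprocity laws for Dedekind sums can be read as partial fraction decompositions of Fourier coefficients.

The sawtooth function $B(x)=x-[x]-1/2$ gives the first example. Its non-zero Fourier coefficients are $-1/(2\pi i m)$, so the identity
\[
\frac{1}{mn}=\frac{1}{m(m+n)}+\frac{1}{(m+n)n}
\]
relates $B(x)B(y)$ to $B(x-y)B(y)+B(x)B(y-x)$. The two functions differ only at the frequencies where a denominator vanishes. Sczech \cite{Sczech93} developed such identities into an $(N-1)$-cocycle for $\GL_N(\Q)$, whose values on units are zeta values of totally real fields. Charollois and Dasgupta \cite{CD} showed that smoothing at a prime removes the degenerate terms.

Over an imaginary quadratic field the role of $B$ is played by Kronecker--Eisenstein series. Following an unpublished conjecture of Sczech, Colmez \cite{Colmez89} sought to express the critical $L$-values of extensions of such a field as polynomials in these series. The obstacle is analytic. The relevant sums diverge, and the convergence factor that produces Dedekind sums is not the one that produces $L$-values. Bergeron, Charollois and Garc\'ia \cite{BCG} overcame it by means of Eisenstein series on the symmetric space of $\SL_N(\C)$.

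In this paper we prove their two theorems by working directly with Fourier coefficients, as in the example. The statements follow.

\subsection{The cocycle of Dedekind sums}
Let $k\subset\C$ be an imaginary quadratic field, $\cO$ its ring of integers, $N\geq 2$ and $V=\C^N$. An \emph{$\cO$-lattice} is a discrete cocompact $\cO$-submodule of $V$.

For a fractional ideal $\fI$ of $k$, integers $i,j\geq0$ and $z\in\C\setminus\fI$, let $K^{i,j}(z,\fI)$ be the value at $s=0$ of the analytic continuation of
\[
i!\sum_{x\in z+\fI}\frac{\bar x^{j}}{x^{i+1}|x|^{2s}}.
\]
Let $M\subset k^N$ be an $\cO$-lattice and suppose that $z+M$ avoids the coordinate hyperplanes. Choose $\fI$ with $\fI^{\oplus N}\subset M$ and, for $I,J\in\Z_{\geq0}^N$, put
\begin{equation}\label{eq:KIJ}
K^{I,J}(z,M)=\sum_{\lambda\in M/\fI^{\oplus N}}\ \prod_{r=1}^N K^{i_r,j_r}(z_r+\lambda_r,\fI).
\end{equation}
This is the value at $s=0$ of a series over $z+M$, so the choice of $\fI$ is immaterial. We write $\mathcal F$ for the span of the $\GL_N(k)$-translates of these functions. Two functions are identified if they agree off a locally finite union of hyperplanes.

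The smoothing is encoded by a pair of $\cO$-lattices $\Lambda\subset\Lambda'$. If $A=(a_1|\cdots|a_N)$ is an invertible matrix with columns in $k\Lambda$, its Dedekind sums are
\[
D^{I,J}(z,A)=\det A^{-1}\Bigl(K^{I,J}(A^{-1}z,A^{-1}\Lambda')-[\Lambda':\Lambda]\,K^{I,J}(A^{-1}z,A^{-1}\Lambda)\Bigr).
\]
Let $V^{p,q}$ be the dual of $\Sym^pV\otimes\overline{\Sym^qV^\vee}$, and let $(e^{I,J})$ be the basis dual to the monomials $e^I\otimes\bar z^J$ with $|I|=p$ and $|J|=q$. Set
\[
\Phi(z;a_1,\dots,a_N)=\Phi^{p,q}_{\Lambda,\Lambda'}(z;A)=\sum_{|I|=p,\ |J|=q}D^{I,J}(z,A)\,Ae^{I,J}\in V^{p,q},
\]
and set $\Phi=0$ if $A$ is singular. Directly from the definition,
\begin{equation}\label{eq:Phi-equiv}
\Phi_{g\Lambda,g\Lambda'}(gz;gA)=\det g^{-1}\cdot g\,\Phi_{\Lambda,\Lambda'}(z;A),\qquad g\in\GL_N(\C).
\end{equation}

We call a non-zero vector $a\in k\Lambda$ \emph{good} if $\Lambda'\subset\Lambda+\C a$. We call $z\in V$ \emph{generic} for a family of vectors if $z+\Lambda'$ meets no proper subspace of $V$ spanned by some of them. The empty subfamily is allowed, so a generic $z$ is not in $\Lambda'$.

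\begin{theorem}\label{thm:cocycle}
If $a_0,\dots,a_N$ are good and $z$ is generic for them, then
\[
\sum_{i=0}^N(-1)^i\,\Phi(z;a_0,\dots,\widehat{a_i},\dots,a_N)=0.
\]
In particular, suppose that $\Lambda\subset k^N$ and that $e_1$ is good, and let $\Gamma$ be the stabiliser of $\Lambda$ and $\Lambda'$ in $\SL_N(k)$. Then $(\gamma_1,\dots,\gamma_N)\mapsto\Phi(\,\cdot\,;\gamma_1e_1,\dots,\gamma_Ne_1)$ is a homogeneous $(N-1)$-cocycle of $\Gamma$ with values in $\mathcal F\otimes V^{p,q}$.
\end{theorem}

The cocycle $\mathbf\Phi^{p,q}_\fp$ of \cite{BCG} corresponds to the pair
\begin{equation}\label{eq:standard}
\Lambda=\fI^{-1}\oplus\cO^{N-1},\qquad\Lambda'=(\fp\fI)^{-1}\oplus\cO^{N-1},
\end{equation}
where $\fp$ and $\fI$ are coprime non-zero ideals of $\cO$. For $\fI=\cO$ the group $\Gamma$ is $\Gamma_0(\fp)$.

\subsection{Critical values of Hecke $L$-functions}
Let $L/k$ be an extension of degree $N$, with norm $n$ and $k$-embeddings $\sigma_1,\dots,\sigma_N:L\to\C$. Let $\ff$ and $\fa$ be coprime non-zero ideals of $\cO_L$, and let $U(\ff)=\cO_L^\times\cap(1+\ff)$. Fix $p,q\geq0$ such that $n(u)^{p+q+1}=1$ for all $u\in U(\ff)$. The partial zeta function is
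\[
\zeta_\ff(\fa,s)=\sum_{\substack{x\in U(\ff)\backslash(1+\ff\fa^{-1})\\ x\neq0}}\frac{\overline{n(x)}^{\,q}}{n(x)^{p+1}|n(x)|^{2s}},\qquad\re s\gg0,
\]
and its smoothing at two primes $\fP$, $\tP$ of $L$ is
\[
\zeta_{\ff,\fP,\tP}(\fa,s)=\Nm(\fP\tP)^{-s}\Bigl(\zeta_\ff(\fa\fP\tP,s)-\zeta_\ff(\fa\fP,s)-\Nm\fP\,\bigl(\zeta_\ff(\fa\tP,s)-\zeta_\ff(\fa,s)\bigr)\Bigr).
\]

Choose independent units $u_1,\dots,u_{N-1}\in U(\ff)$ of relative norm one, and let $U$ be the group they generate. We orient this basis, inverting $u_1$ if necessary, so that
\begin{equation}\label{eq:orient}
\det\bigl(\one\,|\,\ell(u_1)\,|\cdots|\,\ell(u_{N-1})\bigr)>0,\qquad\text{where }\ell(u)=(\log|\sigma_r(u)|)_{r},\quad\one=(1)_r.
\end{equation}
The opposite orientation changes the sign in the formula below. For $\rho\in S_{N-1}$ put
\[
\underline u_\rho=(1,\ u_{\rho(1)},\ u_{\rho(1)}u_{\rho(2)},\ \dots,\ u_{\rho(1)}\cdots u_{\rho(N-1)})\in U^N.
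\]

Let $\fP\nmid\ff\fa$ be a prime of residue degree one over $k$. Let $\alpha:L\to k^N$ be a $k$-linear isomorphism such that $e_1$ is good for the pair
\[
\Lambda=\alpha(\ff\fa^{-1}),\qquad\Lambda'=\alpha(\ff(\fa\fP)^{-1}).
\]
Write $\alpha_j=\alpha^{-1}(e_j)$. Any $\alpha$ with $\alpha_1\in\ff\fP^{-1}\setminus\ff$ will do, because $e_1$ then generates the simple $\cO$-module $\Lambda'/\Lambda$. We let $U$ act on $k^N$ through $\alpha$, and we put
\[
v_0=\alpha(1),\qquad g=(\sigma_i(\alpha_j)),\qquad P_\alpha=g^{-1}(e_1\cdots e_N),\qquad Q_\alpha=g^{-1}(z_1\cdots z_N)=n\circ\alpha^{-1}.
\]

\begin{theorem}\label{thm:values}
For all but finitely many primes $\tP$ of $L$ of residue degree one over $k$,
\begin{multline*}
[U(\ff):U]\,\det(\sigma_i(\alpha_j))\,\zeta_{\ff,\fP,\tP}(\fa,0)\\
=\frac1{(p!)^N}\sum_{\rho\in S_{N-1}}\sgn(\rho)\sum_{\substack{l\in\ff\tP^{-1}/\ff\\ l\neq0}}\Phi^{pN,qN}_{\Lambda,\Lambda'}\bigl(v_0+\alpha(l);\underline u_\rho e_1\bigr)\bigl(P_\alpha^p\otimes\overline{Q_\alpha}^{\,q}\bigr).
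\end{multline*}
\end{theorem}

The condition $\alpha_1\in\ff\fP^{-1}\setminus\ff$ does not involve $\fa$. Hence one choice of $\fP$, $\alpha$, $v_0$ and $\tP$ serves for a whole system of representatives of the ray class group modulo $\ff$. The right-hand side is a polynomial in Kronecker--Eisenstein series at torsion points, as Sczech and Colmez predicted.

Let $\Omega_\infty$ be a non-zero period of a holomorphic differential on an elliptic curve with complex multiplication by $k$, both defined over $\overline\Q$. Damerell's theorem \cite{Damerell} (see also \cite[Ch.~VIII]{Weil}) states that
\begin{equation}\label{eq:Damerell}
K^{i,j}(z,\fI)\in\Omega_\infty^{1+i+j}\pi^{-j}\,\overline\Q\qquad\text{for }z\in k\setminus\fI.
\end{equation}
We use it only for the following consequence.

\begin{corollary}\label{cor:alg}
Let $p,q\geq0$, and let $\phi$ be a Hecke character of $L$ of conductor $\ff$ such that $\phi((x))=\overline{n(x)}^{\,q}n(x)^{-p-1}$ for $x\equiv1\bmod\ff$. Then $L(\phi,0)\in\Omega_\infty^{N(1+p+q)}\pi^{-Nq}\,\overline\Q$.
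\end{corollary}

Both theorems come from a single series. To positive semidefinite hermitian matrices $h_1,\dots,h_N$ we attach the Fourier series whose coefficient at $w$ is, for $p=q=0$, a constant times
\[
R(h_1,\dots,h_N)(w)=\frac{\det(w^*h_1,\dots,w^*h_N)}{(w^*h_1w)\cdots(w^*h_Nw)}.
\]
These coefficients satisfy the cocycle relation by Cramer's rule. If all $h_i$ have rank one, the series is a Dedekind sum. If all are diagonal and definite, it is a piece of Hecke's theta integral for the $L$-function. A cocycle takes the same value on the cycle of units whichever base point is used, so the two specialisations can be compared once the series with both kinds of matrices has a value. Summation by parts provides this value in a few lines.

\subsection*{Relation to earlier work}
Theorems \ref{thm:cocycle} and \ref{thm:values} are Theorems 1.1 and 1.2 of \cite{BCG}, in the precise form that they take in Theorems 3.2 and 4.4 there. Our contribution is the proof. The case $N=2$ goes back to Sczech \cite{Sczech84}, Ito \cite{Ito} and Obaisi \cite{Obaisi}. For general $N$, Colmez \cite{Colmez89} obtained partial results with the convergence factor $|n(x)|^{-2s}$. Fl\'orez, Karabulut and Wong \cite{FKW} used the same factor to represent the $L$-function by a cocycle in a right half-plane. We know of no earlier proof of Theorem \ref{thm:values} in full other than that of \cite{BCG}, on which the $p$-adic results of \cite{Florez} rely. Corollary \ref{cor:alg} is contained in a theorem announced by Harder \cite{HS} and proved in a stronger form by Kings and Sprang \cite{KS}. Fourier expansions of currents representing the classes of Kings and Sprang appear in \cite{KS,Du}.

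The argument of \cite{BCG} constructs a closed differential form as an Eisenstein series, proves its decay on Siegel sets by computing constant terms, and deforms the cycle of units into modular symbols inside the Tits compactification. From it we keep the idea of passing from units to Dedekind sums through hermitian forms, and our good vectors correspond to its good cusps. In fact $R$ is, up to a constant, the integral of the form of \cite[Lemma 2.2]{BCG} over the straight simplex with vertices $h_i$, read in the dual variable. The gain is that $R$ is a rational function which can be used one frequency at a time. The differential forms on the symmetric space, the reduction theory and the compactification are replaced by Lemma \ref{lem:parts} and Proposition \ref{prop:mixed}. No result of \cite{BCG} is used.

The other ingredients are borrowed as follows. The function $R$ is Sczech's rational cocycle \cite{Sczech93} evaluated at vectors that depend on $w$, in the manner of Cauchy--Fantappi\`e kernels; for related integral formulas see \cite{Bekki}. Our summation method is a form of the formal multiplication of trigonometric series \cite[Ch.~IX]{Zygmund}. The theta integrals are Hecke's. The cones attached to units come from Colmez \cite{Colmez88}, and the homotopy argument of Lemma \ref{lem:degree} from Diaz y Diaz and Friedman \cite{DF}. Lemma \ref{lem:CS} is due to Colmez and Schneps \cite[Lemma 5]{CS}. We include proofs of all of these.

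\subsection{Notation}
Elements of $V$ are column vectors, with standard basis $e_1,\dots,e_N$ and coordinates $z_1,\dots,z_N$. A star denotes the conjugate transpose. We use multi-index notation such as $x^I$, $I!$ and $|I|$. The characters of $V$ are
\[
\chi_w(z)=\exp(z^*w-w^*z),\qquad w\in V,
\]
and $\chi_w$ is trivial on the line $\C a$ exactly when $a^*w=0$. For a lattice $M$ we write $\vol M$ for its covolume and $M^\perp$ for the lattice of those $w$ with $\chi_w|_M=1$. We put $Y=\R_{>0}^N$, with the measure and volume form $d^\times y=\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_N}{y_N}$. A \emph{cone} is a set $\R_{>0}\cdot C_0$ with $C_0\subset Y$ compact.

\section{Divergent Fourier series on $\C^N$}

In this section $N=1$ is allowed.

\subsection{Summation by parts}

\begin{definition}
An \emph{average} is a finitely supported function $\tau:V\to\C$ with $\sum_\nu\tau(\nu)=1$. A function $b:V\to\C$ is \emph{summable} if, for some average $\tau$, the convolution $(\tau*b)(w)=\sum_\nu\tau(\nu)b(w-\nu)$ satisfies $\sum_{w\in V}|(\tau*b)(w)|<\infty$. In that case we set
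\[
\rsum_w b(w)=\sum_w(\tau*b)(w).
\]
A function given on a subset of $V$ is extended by zero.
\end{definition}

Convolution with an average does not change an absolutely convergent sum. So if $\tau$ and $\tau'$ both work for $b$, each gives the same value as $\tau*\tau'$, and the definition makes sense. The following properties are equally immediate.
\begin{itemize}
\item The regularised sum is linear (convolve the two averages) and extends absolutely convergent summation.
\item It is unchanged by an invertible linear change of the variable $w$.
\item If $b(w)=\prod_rb_r(w_r)$ with each $b_r$ summable on $\C$, then $b$ is summable and its sum is the product of the sums (multiply the averages).
\end{itemize}

A function $f$ on $V\setminus\{0\}$ is \emph{homogeneous} of degree $d\in\C$ if $f(tw)=t^df(w)$ for $t>0$. We put $f(0)=0$.

\begin{lemma}\label{lem:parts}
Let $\beta$ be a bounded function supported on a lattice. Suppose that there are $\nu\in V$ and $\xi\neq1$ such that $\beta(w+\nu)=\xi\beta(w)$ for all $w$. If $f$ is smooth and homogeneous on $V\setminus\{0\}$, then $\beta f$ is summable.

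If moreover $f=f_s$ and its degree depend holomorphically on a parameter $s$, and $f_s(w)$ is smooth in $(s,w)$, then the regularised sum of $\beta f_s$ is holomorphic in $s$.
\end{lemma}

\begin{proof}
Take $\tau=(\delta_0-\xi\delta_\nu)/(1-\xi)$ and put $\nabla f(w)=f(w)-f(w-\nu)$. Then $\tau*(\beta f)=(1-\xi)^{-1}\beta\,\nabla f$, and so
\[
\tau^{*m}*(\beta f)=(1-\xi)^{-m}\beta\,\nabla^mf.
\]
The derivatives of order $m$ of $f$ are homogeneous of degree $d-m$. Hence $\nabla^mf(w)=O(|w|^{\re d-m})$ as $w\to\infty$, locally uniformly in $s$. For $m>\re d+2N$ the sum over the lattice converges absolutely and locally uniformly.
\end{proof}

\subsection{Theta series}
Fix $I,J\in\Z_{\geq0}^N$. Let $S\subset V$ be a finite union of cosets of a lattice, with $0\notin S$. For $y\in Y$ define
\begin{align*}
\theta(S,y)&=y^{-I-\one}\sum_{x\in S}\bar x^{I+J+\one}\exp\Bigl(-\sum_r|x_r|^2/y_r\Bigr),\\
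\varphi(w,y)&=y^{J+\one}\,\bar w^{I+J+\one}\exp\Bigl(-\sum_ry_r|w_r|^2\Bigr).
\end{align*}
In one variable we have
\[
\int_\C\bar x^me^{-|x|^2/y}\,\overline{\chi_w(x)}\,dx=\pi y^{m+1}\bar w^me^{-y|w|^2},
\]
as one sees by applying $(-\partial_w)^m$ to the case $m=0$. Poisson summation therefore gives
\begin{equation}\label{eq:Poisson}
\theta(z+M,y)=\frac{\pi^N}{\vol M}\sum_{w\in M^\perp}\chi_w(z)\,\varphi(w,y).
\end{equation}
On a cone all the coordinates $y_r$ are comparable. There $\theta$ and its derivatives decay rapidly as $y\to0$, because $0\notin S$. They also decay rapidly as $y\to\infty$, by \eqref{eq:Poisson} and because $\varphi(0,y)=0$. The Mellin transform of $\theta$ over a cone is thus entire. We shall compute it with Euler's integral
\begin{equation}\label{eq:Euler}
\int_0^\infty y^{-i-1}\bar x^{i+j+1}e^{-|x|^2/y}\,y^{-s}\,\frac{dy}{y}=\Gamma(i+1+s)\,\frac{\bar x^j}{x^{i+1}|x|^{2s}}\qquad(x\in\C^\times,\ \re s>-1).
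\end{equation}

\begin{proposition}\label{prop:cone}
Let $M$ be a lattice, $z\notin M$, and $C$ a cone. Then the series below is summable and
\[
\int_C\theta(z+M,y)\,d^\times y=\frac{\pi^N}{\vol M}\rsum_{w\in M^\perp}\chi_w(z)\int_C\varphi(w,y)\,d^\times y.
\]
\end{proposition}

\begin{proof}
For $\re s>-1$ put $f_s(w)=\int_C\varphi(w,y)(y_1\cdots y_N)^s\,d^\times y$. On $C$ we have $\sum y_r|w_r|^2\geq c|y||w|^2$ for some $c>0$. So $f_s$ is smooth on $V\setminus\{0\}$ and holomorphic in $s$, and it is homogeneous of degree $|I|-|J|-N-2Ns$. Since $z\notin M$, there is $\nu\in M^\perp$ with $\chi_\nu(z)\neq1$. Lemma \ref{lem:parts} applies to the function $\beta(w)=\chi_w(z)$ on $M^\perp$. Hence both sides of
\[
\int_C\theta(z+M,y)(y_1\cdots y_N)^s\,d^\times y=\frac{\pi^N}{\vol M}\rsum_{w\in M^\perp}\chi_w(z)f_s(w)
\]
are holomorphic for $\re s>-1$. For $\re s\gg0$ the sum and the integral converge absolutely, and the two sides agree by \eqref{eq:Poisson}. They therefore agree at $s=0$.
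\end{proof}

\subsection{Kronecker--Eisenstein series}
The case $N=1$ of the proposition is a form of Kronecker's functional equation.

\begin{corollary}\label{cor:Kronecker}
Let $M\subset k^N$ be an $\cO$-lattice such that $z+M$ avoids the coordinate hyperplanes. Then
\[
K^{I,J}(z,M)=\frac{\pi^N}{\vol M}\rsum_{\substack{w\in M^\perp\\ w_1\cdots w_N\neq0}}\chi_w(z)\,\frac{J!\,\bar w^I}{w^{J+\one}}.
\]
\end{corollary}

\begin{proof}
For $N=1$ apply Proposition \ref{prop:cone} with $C=\R_{>0}$. The left side is $K^{i,j}(z,M)$ by \eqref{eq:Euler}, and the integral of $\varphi$ is $j!\,\bar w^i/w^{j+1}$ for $w\neq0$. Taking products gives the case $M=M_0:=\fI^{\oplus N}$. In general choose $M_0\subset M$ and use \eqref{eq:KIJ}. For $w\in M_0^\perp$, the sum of $\chi_w(\lambda)$ over $\lambda\in M/M_0$ is $\vol M_0/\vol M$ if $w\in M^\perp$ and is zero otherwise.
\end{proof}

\section{The cocycle}

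We fix $\cO$-lattices $\Lambda\subset\Lambda'$ and put
\[
\Sigma=\Lambda^\perp\setminus\Lambda'^\perp,\qquad c_0=-\pi^N/\vol\Lambda'.
\]
Smoothing leaves only the frequencies in $\Sigma$. Indeed $\vol\Lambda=[\Lambda':\Lambda]\vol\Lambda'$, so
\begin{equation}\label{eq:smooth}
\frac{\pi^N}{\vol\Lambda'}\rsum_{w\in\Lambda'^\perp}b(w)-[\Lambda':\Lambda]\frac{\pi^N}{\vol\Lambda}\rsum_{w\in\Lambda^\perp}b(w)=c_0\rsum_{w\in\Sigma}b(w)
\end{equation}
whenever the two series on the left are summable.

\begin{lemma}\label{lem:good}
If $a$ is good, then $|a^*w|$ is bounded below by a positive constant for $w\in\Sigma$.
\end{lemma}

\begin{proof}
If $w\in\Lambda^\perp$ and $a^*w=0$, then $\chi_w$ is trivial on $\Lambda+\C a\supset\Lambda'$, so $w\notin\Sigma$. Next choose an integer $m\geq1$ with $ma\in\Lambda$. Since $\chi_w(\lambda a)=\chi_{a^*w}(\lambda)$, the set $a^*\Lambda^\perp$ lies in the discrete subgroup $(m\cO)^\perp$ of $\C$.
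\end{proof}

\subsection{Definition}
Let $\mathcal H$ consist of the positive definite hermitian matrices and the matrices $aa^*$ with $a$ good. We call $z$ generic for a family in $\mathcal H$ if it is generic for the vectors $a$ such that $aa^*$ belongs to the family. For $\underline h=(h_1,\dots,h_N)\in\mathcal H^N$ put
\[
R(\underline h)(w)=\frac{\det(w^*h_1,\dots,w^*h_N)}{(w^*h_1w)\cdots(w^*h_Nw)},
\]
where the $w^*h_i$ are the rows of the determinant. By Lemma \ref{lem:good} this function is smooth near every point of $\Sigma$.

For $h_0,\dots,h_N\in\mathcal H$, Cramer's rule for the $N+1$ rows $w^*h_i$ reads
\[
\sum_{i=0}^N(-1)^i\det(w^*h_0,\dots,\widehat{w^*h_i},\dots,w^*h_N)\,w^*h_i=0.
\]
Multiplying by $w$ and dividing by $\prod_iw^*h_iw$, we find that near $\Sigma$
\begin{equation}\label{eq:Cramer}
\sum_{i=0}^N(-1)^iR(h_0,\dots,\widehat{h_i},\dots,h_N)=0.
\end{equation}

\begin{definition}
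Define $\Psi(z;\underline h)\in V^{p,q}$ by
\begin{equation}\label{eq:Psi}
\Psi(z;\underline h)(P\otimes\overline Q)=c_0\rsum_{w\in\Sigma}\chi_w(z)\,P(w^*)\,\overline Q(-\partial_w)R(\underline h)(w),
\end{equation}
provided that this series is summable for all $P\in\Sym^pV$ and $Q\in\Sym^qV^\vee$. For $P\otimes\overline Q=e^I\otimes\bar z^J$, the operator applied to $R$ is $\bar w^I(-\partial_w)^J$, where $\partial_w$ is the column of holomorphic derivatives.
\end{definition}

The function $\Psi$ is $\Lambda$-periodic in $z$. Letting $g\in\GL_N(\C)$ act by $g\cdot h=ghg^*$, we also have
\begin{equation}\label{eq:Psi-equiv}
\Psi_{g\Lambda,g\Lambda'}(gz;g\cdot\underline h)=\det g^{-1}\cdot g\,\Psi_{\Lambda,\Lambda'}(z;\underline h),
\end{equation}
one side being defined if the other is. To see this, evaluate the left side on $gP\otimes\overline{gQ}$ and substitute $w'=g^*w$, which runs over $\Sigma$. Then
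\[
\chi_w(gz)=\chi_{w'}(z),\qquad(gP)(w^*)=P(w'^*),\qquad\overline{gQ}(-\partial_w)=\overline Q(-\partial_{w'}),
\]
while $R(g\cdot\underline h)(w)=\overline{\det g}\,R(\underline h)(w')$ and $\vol(g\Lambda')=|\det g|^2\vol\Lambda'$.

\subsection{Summability and the cocycle relation}

\begin{proposition}\label{prop:rankone}
If $a_1,\dots,a_N$ are good and $z$ is generic for them, then $\Psi(z;a_1a_1^*,\dots,a_Na_N^*)$ is defined and equals $\Phi(z;a_1,\dots,a_N)$.
\end{proposition}

\begin{proof}
Let $A=(a_1|\cdots|a_N)$. Since $w^*a_ia_i^*=(w^*a_i)a_i^*$, we have $R=\overline{\det A}/\prod_ia_i^*w$. So both sides vanish if $A$ is singular. Otherwise \eqref{eq:Phi-equiv} and \eqref{eq:Psi-equiv} reduce us to the case where $A$ is the identity and $\Lambda\subset k^N$. Then
\[
\bar w^I(-\partial_w)^JR=J!\,\bar w^I/w^{J+\one}.
\]
By Lemma \ref{lem:good}, no point of $\Sigma$ has a zero coordinate. Corollary \ref{cor:Kronecker} and \eqref{eq:smooth} now show that \eqref{eq:Psi} on $e^I\otimes\bar z^J$ is summable, with value $D^{I,J}(z,A)$.
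\end{proof}

\begin{proposition}\label{prop:mixed}
If at least one member of $\underline h\in\mathcal H^N$ is definite and $z$ is generic for $\underline h$, then $\Psi(z;\underline h)$ is defined.
\end{proposition}

\begin{proof}
Let $h_i=a_ia_i^*$, $i\in E$, be the members of rank one. For $i\in E$ the row $w^*h_i/(w^*h_iw)$ equals $a_i^*/(a_i^*w)$. The other rows $w^*h_i/(w^*h_iw)$ are smooth and homogeneous on $V\setminus\{0\}$. By Leibniz's rule the general term of \eqref{eq:Psi} is therefore a finite sum of products $\beta f$, where $f$ is smooth and homogeneous on $V\setminus\{0\}$ and
\[
\beta(w)=\chi_w(z)\prod_{i\in E}(a_i^*w)^{-m_i}\quad(w\in\Sigma),\qquad\beta(w)=0\quad(w\notin\Sigma),
\]
for some integers $m_i\geq1$. By Lemma \ref{lem:good}, $\beta$ is bounded.

Since $|E|<N$, the span $W$ of the $a_i$ is a proper subspace, so $z\notin W+\Lambda'$. As the $a_i$ lie in $k\Lambda$, the quotient $V/(W+\Lambda')$ is a compact torus. Choose a character $\chi_\nu$ of this torus with $\chi_\nu(z)\neq1$. Then $\nu\in\Lambda'^\perp$, so that $\Sigma+\nu=\Sigma$, and $a_i^*\nu=0$ for $i\in E$. Hence $\beta(w+\nu)=\chi_\nu(z)\beta(w)$, and Lemma \ref{lem:parts} applies.
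\end{proof}

\begin{theorem}\label{thm:Psi}
If $z$ is generic for $h_0,\dots,h_N\in\mathcal H$, then
\[
\sum_{i=0}^N(-1)^i\,\Psi(z;h_0,\dots,\widehat{h_i},\dots,h_N)=0.
\]
\end{theorem}

\begin{proof}
Each of the $N+1$ series is summable by Proposition \ref{prop:rankone} or Proposition \ref{prop:mixed}. Their alternating sum vanishes term by term, by \eqref{eq:Cramer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cocycle}]
Take $h_i=a_ia_i^*$ in Theorem \ref{thm:Psi} and use Proposition \ref{prop:rankone}. For the second assertion, note that $\Gamma$ permutes the good vectors and that homogeneity is \eqref{eq:Phi-equiv}.
\end{proof}

\subsection{Diagonal matrices}
For $\underline y=(y^{(1)},\dots,y^{(N)})\in Y^N$, let $C(\underline y)$ be the cone over the convex hull of the $y^{(i)}$. Let $\epsilon(\underline y)\in\{0,\pm1\}$ be the sign of $\det(y^{(1)}|\cdots|y^{(N)})$.

\begin{proposition}\label{prop:diag}
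If $h_i=\diag(y^{(i)})$ and $z\notin\Lambda'$, then
\[
\Psi(z;\underline h)(e^I\otimes\bar z^J)=\epsilon(\underline y)\int_{C(\underline y)}\bigl(\theta(z+\Lambda',y)-[\Lambda':\Lambda]\,\theta(z+\Lambda,y)\bigr)\,d^\times y.
\]
\end{proposition}

\begin{proof}
The numerator of $R$ is $\bar w^{\one}\det(y^{(1)}|\cdots|y^{(N)})$, so we may assume $\epsilon(\underline y)\neq0$. Write $(w^*h_iw)^{-1}=\int_0^\infty\exp(-t_iw^*h_iw)\,dt_i$ and substitute $y=\sum t_iy^{(i)}$. For $w\neq0$ this gives
\[
R(\underline h)(w)=\epsilon(\underline y)\,\bar w^{\one}\int_{C(\underline y)}\exp\Bigl(-\sum_ry_r|w_r|^2\Bigr)\,dy_1\cdots dy_N.
\]
Hence $\bar w^I(-\partial_w)^JR=\epsilon(\underline y)\int_{C(\underline y)}\varphi(w,y)\,d^\times y$. We conclude by Proposition \ref{prop:cone} and \eqref{eq:smooth}.
\end{proof}

\section{The cocycle and critical values of Hecke $L$-functions}

\subsection{The cycle of units}
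We return to the setting of Theorem \ref{thm:values} and change coordinates by $g$. Since $g\alpha(x)=(\sigma_r(x))_r$, this amounts to embedding $L$ in $V$ by the $\sigma_r$. From now on
\[
\Lambda=\ff\fa^{-1},\qquad\Lambda'=\ff(\fa\fP)^{-1},\qquad[\Lambda':\Lambda]=\Nm\fP,
\]
and $a=\alpha_1$ is a good vector. The group $U$ acts by diagonal matrices of determinant one. It preserves $\Lambda$, $\Lambda'$ and
\[
\Xi=(e_1\cdots e_N)^p\otimes\overline{z_1\cdots z_N}^{\,q}=e^I\otimes\bar z^J,\qquad I=p\one,\quad J=q\one.
\]

Let $Z\subset L$ be a finite set of pairwise incongruent elements modulo $\Lambda'$, and put $S=Z+\Lambda$ and $S'=Z+\Lambda'$. We make two assumptions, which will be checked in \S\ref{ss:end}:
\begin{enumerate}
\item[(A)] $S$ is stable under $U$, and hence so is $S'$;
\item[(B)] for every $\rho\in S_{N-1}$, every $z\in Z$ is generic for the tuple $\underline u_\rho a$.
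\end{enumerate}
In particular $0\notin S'$. For $\underline h\in\mathcal H^N$ such that every $z\in Z$ is generic for $\underline h$, put
\[
F(\underline h)=\sum_{z\in Z}\Psi^{pN,qN}(z;\underline h)(\Xi).
\]
By (A), each $u\in U$ permutes the classes of $Z$ modulo $\Lambda$. So \eqref{eq:Psi-equiv} gives $F(u\cdot\underline h)=F(\underline h)$. We shall compute
\[
F[h]=\sum_{\rho\in S_{N-1}}\sgn(\rho)\,F(\underline u_\rho\cdot h)
\]
for the two base points $h=1_N$ and $h=aa^*$.

The tuples $\underline u_\rho$ come from the standard triangulation of $\R^{N-1}$, whose simplices are the $\Z^{N-1}$-translates of
\[
\Delta_\rho=\{1\geq t_{\rho(1)}\geq\dots\geq t_{\rho(N-1)}\geq0\}.
\]
Under the isomorphism $\Z^{N-1}\simeq U$ the vertices of $\Delta_\rho$ are the entries of $\underline u_\rho$. Taken in this order, they give $\Delta_\rho$ the orientation $\sgn(\rho)$.

\subsection{Partial zeta functions}
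Let $u\in U$ act on $Y$ as multiplication by $|u|^2=(|\sigma_r(u)|^2)_r$. Let $\underline y_\rho\in Y^N$ be the image of $\underline u_\rho$ under $u\mapsto|u|^2$.

\begin{lemma}\label{lem:degree}
Let $\vartheta$ be a smooth $U$-invariant function on $Y$. Assume that, on every cone, $\vartheta$ and its derivatives decay rapidly at $0$ and at $\infty$. Then
\[
\sum_{\rho\in S_{N-1}}\sgn(\rho)\,\epsilon(\underline y_\rho)\int_{C(\underline y_\rho)}\vartheta\,d^\times y=\int_{U\backslash Y}\vartheta\,d^\times y.
\]
\end{lemma}

\begin{proof}
Define $f_0:\R^{N-1}\to Y$ by $f_0(t)=\prod_i|u_i|^{2t_i}$. Let $f_1$ be the map that agrees with $f_0$ on $\Z^{N-1}$ and is affine on each simplex of the triangulation. Both maps are equivariant for $\Z^{N-1}\simeq U$. So is the straight-line homotopy between them in the convex set $Y$. They therefore induce homotopic maps from $\R^{N-1}/\Z^{N-1}$ to $T=Y/(\R_{>0}\times U)$.

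Integrating $\vartheta\,d^\times y$ along the rays gives a smooth form $\eta$ of top degree on $T$. By Stokes' theorem, $f_0^*\eta$ and $f_1^*\eta$ have the same integral. In other words, $\vartheta\,d^\times y$ has the same integral over $\R_{>0}\times[0,1]^{N-1}$ after pullback by $(\lambda,t)\mapsto\lambda f_0(t)$ or by $(\lambda,t)\mapsto\lambda f_1(t)$.

By \eqref{eq:orient} the first map parametrises a fundamental domain for $U$, with the positive orientation. The second maps $\R_{>0}\times\Delta_\rho$ onto $C(\underline y_\rho)$. Its Jacobian there has the constant sign $\sgn(\rho)\epsilon(\underline y_\rho)$, and it is injective there unless this sign is zero.
\end{proof}

For $S_0=S$ or $S'$, write
\[
\zeta(S_0,s)=\sum_{x\in U\backslash S_0}\frac{\overline{n(x)}^{\,q}}{n(x)^{p+1}|n(x)|^{2s}},\qquad\re s\gg0.
\]

\begin{proposition}\label{prop:Hecke}
The functions $\zeta(S,s)$ and $\zeta(S',s)$ extend to entire functions, and
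\[
F[1_N]=(p!)^N\bigl(\zeta(S',0)-\Nm\fP\cdot\zeta(S,0)\bigr).
\]
\end{proposition}

\begin{proof}
Since $n(u)=1$ for $u\in U$, the functions $\theta(S_0,\cdot)$ are $U$-invariant. We have $u\cdot1_N=\diag(|u|^2)$, so Proposition \ref{prop:diag} and Lemma \ref{lem:degree} give
\[
F[1_N]=\int_{U\backslash Y}\bigl(\theta(S',y)-\Nm\fP\cdot\theta(S,y)\bigr)\,d^\times y.
\]
The points of $S_0$ are non-zero elements of $L$, so none of their coordinates vanishes. For $\re s\gg0$ we unfold and use \eqref{eq:Euler} in each variable:
\[
\int_{U\backslash Y}\theta(S_0,y)(y_1\cdots y_N)^{-s}\,d^\times y=\Gamma(p+1+s)^N\zeta(S_0,s).
\]
The left side is entire, because $U$ has the cone $\R_{>0}\cdot f_0([0,1]^{N-1})$ as a fundamental domain. Now put $s=0$.
\end{proof}

\subsection{Changing the base point}

\begin{proposition}\label{prop:prism}
We have $F[aa^*]=F[1_N]$.
\end{proposition}

\begin{proof}
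We use the usual prism operator. Write $h=1_N$ and $h'=aa^*$. If $(v_1,\dots,v_{N-1})$ is obtained from some $\underline u_\rho$ by deleting one entry, put
\[
\kappa(v_1,\dots,v_{N-1})=\sum_{i=1}^{N-1}(-1)^{i-1}F(v_1\cdot h,\dots,v_i\cdot h,\ v_i\cdot h',\dots,v_{N-1}\cdot h').
\]
These terms are defined by (B) and Proposition \ref{prop:mixed}. Since $F$ is $U$-invariant, $\kappa$ takes equal values on tuples that differ by an element of $U$.

Now let $\underline u_\rho=(v_1,\dots,v_N)$. By (B), Theorem \ref{thm:Psi} applies to each of the $N$ tuples
\[
(v_1\cdot h,\dots,v_i\cdot h,\ v_i\cdot h',\dots,v_N\cdot h'),\qquad1\leq i\leq N.
\]
Add the resulting relations with the signs $(-1)^{i-1}$. The terms that omit $v_i\cdot h$ or $v_i\cdot h'$ from the $i$-th tuple telescope, and we obtain
\[
F(\underline u_\rho\cdot h')-F(\underline u_\rho\cdot h)=\sum_{j=1}^N(-1)^{j-1}\kappa(v_1,\dots,\widehat{v_j},\dots,v_N).
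\]
Multiply by $\sgn(\rho)$ and sum over $\rho$. The terms on the right cancel in pairs. For $1<j<N$, the $j$-th face of $\underline u_\rho$ is also the $j$-th face of $\underline u_{\rho'}$, where $\rho'$ is obtained by exchanging $\rho(j-1)$ and $\rho(j)$. The first face of $\underline u_\rho$ is $u_{\rho(1)}$ times the last face of $\underline u_{\rho''}$, where $\rho''=(\rho(2),\dots,\rho(N-1),\rho(1))$, and $(-1)^{N-1}\sgn(\rho'')=-\sgn(\rho)$.
\end{proof}

\subsection{The second prime and the end of the proof}\label{ss:end}

\begin{lemma}[Colmez--Schneps]\label{lem:CS}
Let $W$ be a proper $k$-subspace of $L$. For all but finitely many primes $\tP$ of residue degree one over $k$, the subspace $W$ does not meet $1+l+\Lambda'$ for any $l\in\ff\tP^{-1}\setminus\ff$.
\end{lemma}

\begin{proof}
Choose $b\in L^\times$ with $\mathrm{tr}_{L/k}(bW)=0$. Discarding finitely many $\tP$, we may assume that $\tp=\tP\cap\cO$ is unramified in $L$, and that $b$ and $\ff\fa\fP$ have valuation zero at every prime above $\tp$. If $x\in1+l+\Lambda'$, then $bx$ has valuation $-1$ at $\tP$ and is integral at the other primes above $\tp$. The trace of $bx$ is the sum of its local traces at these primes, and $L_{\tP}=k_{\tp}$. So $\mathrm{tr}_{L/k}(bx)$ has valuation $-1$ at $\tp$. In particular it is not zero, and $x\notin W$.
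\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Take $\tP\nmid\ff\fa\fP$, and let $Z$ consist of the points $1+l$, where $l$ runs over representatives of the non-zero classes of $\ff\tP^{-1}/\ff$. This quotient maps isomorphically to $\Lambda\tP^{-1}/\Lambda$ and to $\Lambda'\tP^{-1}/\Lambda'$. So the points of $Z$ are pairwise incongruent modulo $\Lambda'$, and
\[
S=(1+\Lambda\tP^{-1})\setminus(1+\Lambda),\qquad S'=(1+\Lambda'\tP^{-1})\setminus(1+\Lambda').
\]
Both sets are stable under $U(\ff)$, which gives (A). Assumption (B) involves finitely many proper subspaces of $V$, and each of them meets $L$ in a proper $k$-subspace. By Lemma \ref{lem:CS} it holds for all but finitely many $\tP$ of residue degree one.

The description of $S$ and $S'$ shows that
\[
\zeta(S',s)-\Nm\fP\cdot\zeta(S,s)=[U(\ff):U]\,\Nm(\fP\tP)^s\,\zeta_{\ff,\fP,\tP}(\fa,s).
\]
Propositions \ref{prop:rankone}, \ref{prop:prism} and \ref{prop:Hecke} now give
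\[
\sum_\rho\sgn(\rho)\sum_{z\in Z}\Phi^{pN,qN}(z;\underline u_\rho a)(\Xi)=F[aa^*]=F[1_N]=(p!)^N[U(\ff):U]\,\zeta_{\ff,\fP,\tP}(\fa,0).
\]
Finally, $\Xi=g\bigl(P_\alpha^p\otimes\overline{Q_\alpha}^{\,q}\bigr)$. By \eqref{eq:Phi-equiv}, the double sum in Theorem \ref{thm:values} is $\det g$ times the double sum on the left.
\end{proof}

\medskip
\noindent
{\it Remark.} One can choose $\alpha$ so that the pair of lattices in Theorem \ref{thm:values} is \eqref{eq:standard} with $\fp=n(\fP)$, which is the normalisation of \cite[Theorem 4.4]{BCG}. By Steinitz's theorem we may arrange that $\alpha(\ff\fa^{-1})=\Lambda=\fI^{-1}\oplus\cO^{N-1}$ with $\fI\subset\cO$ prime to $\fp$. Then $\alpha(\ff(\fa\fP)^{-1})/\Lambda$ is a line in $\fp^{-1}\Lambda/\Lambda\simeq(\cO/\fp)^N$. Every elementary matrix over $\cO/\fp$ lifts to the stabiliser of $\Lambda$ in $\SL_N(k)$, so this stabiliser can move the line to the first axis.
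\medskip

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Let $\fa$ run over integral representatives of the ray class group modulo $\ff$, so that $L(\phi,s)=\sum_\fa\phi(\fa)\Nm\fa^{-s}\zeta_\ff(\fa,s)$. Choose $\fP$ and $\tP$ above rational primes that split completely in $L$, such that Theorem \ref{thm:values} holds for all these $\fa$. Multiplication by a prime not dividing $\ff$ permutes the ray classes, whence
\[
\bigl(1-\phi(\fP)\Nm\fP\bigr)\bigl(1-\phi(\tP)\bigr)L(\phi,0)=\sum_\fa\phi(\fa\fP\tP)\,\zeta_{\ff,\fP,\tP}(\fa,0).
\]
By Theorem \ref{thm:values} the right side is a $\overline\Q$-linear combination of products $\prod_rK^{i_r,j_r}(z_r,\fI)$ with $z_r\in k\setminus\fI$, $|I|=pN$ and $|J|=qN$. By \eqref{eq:Damerell} it lies in $\Omega_\infty^{N(1+p+q)}\pi^{-Nq}\,\overline\Q$.

It remains to see that the two algebraic factors on the left are non-zero. Let $\mathfrak Q$ be $\fP$ or $\tP$, put $\mathfrak q=n(\mathfrak Q)$, and suppose that $\phi(\mathfrak Q)\Nm\mathfrak Q^c=1$ for an integer $c$. Raising this to a power for which $\mathfrak Q$ becomes trivial in the ray class group, we find $\mathfrak q^{c-p-1}\bar{\mathfrak q}^{\,c+q}=\cO$. Since $\mathfrak q\neq\bar{\mathfrak q}$, this forces $p+1=c=-q$, which is impossible.
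\end{proof}

\end{document}
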